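\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\varepsilon}
\newcommand{\qc}{q_{\rm c}}
\newcommand{\lH}{\lambda_{\rm H}}

\begin{document}

\title{Exact Instability Thresholds and Growth Rates of the $\pi/3$-Mode in Nonlinear Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\pi/3$-mode of the Fermi-Pasta-Ulam-Tsingou-$\alpha$ chain is a periodic orbit whose Hopf and period-doubling instabilities have been found numerically. We determine its complete Floquet stability diagram at small perturbation strength $\lambda$, with proofs that are uniform in the size $N$. With fixed ends the threshold is $\lambda_{\rm c}\simeq(\pi/N)\min\{1/\sqrt7,\,2\sqrt{39}\,\theta_N/7\}$, where $\theta_N$ is an explicit fractional part. The constants replace two fitted values. The double instability occurs for a fraction $\sqrt{7/156}$ of the admissible sizes. We also obtain one asymptotic formula for the instability time $\mathcal T$ that covers every $N$. The law $\mathcal T\propto(\lambda-\lambda_{\rm c})^{-1/2}$ holds near threshold, whereas $\mathcal T\simeq(4\sqrt3/19)\lambda^{-3/2}$ in the thermodynamic limit. In between, $\mathcal T$ is nonmonotonic in $\lambda$ for every large $N$. The threshold formula extends to generic analytic potentials, some of which lose and regain stability at least of order $N^{1/3}$ times.
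\end{abstract}

\maketitle

\emph{Introduction}---Weakly nonlinear chains approach equilibrium slowly \cite{FPUT}, through resonances among their waves \cite{Onorato}. A chain prepared on a periodic orbit must first leave that orbit. The simplest such orbits are the nonlinear normal modes (NNMs), which exist because of lattice symmetries \cite{Poggi,Bushes,Rink}. Their instability thresholds and growth rates decide whether relaxation starts, and how soon.

Stability diagrams of the NNMs of the Fermi-Pasta-Ulam-Tsingou (FPUT) $\alpha$ and $\beta$ chains were computed numerically in Ref.~\cite{CRZ}. Large-$N$ thresholds have been derived for the $\beta$ chain \cite{Leo,CR}, and perturbatively for the $N/2$ mode of both chains, where a square-root law for the instability time was also found \cite{Peng}. In Klein-Gordon and discrete Schr\"odinger lattices, discreteness is known to cause oscillatory instabilities of small standing waves \cite{Morgante}.

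The closest work is that of Fu, Wang, Zhang, and Zhao \cite{Fu} on the $\pi/3$-mode of the $\alpha$ chain. They showed that Hopf, tangent, and period-doubling bifurcations coexist, and they located the resonant reduced wave-numbers $0$ and $\tilde k_{\rm c}=\frac2\pi\arcsin\frac{\sqrt3}4$. Near these points they fitted the thresholds by $\frac{3\pi}8\tilde k$ and $\frac{7\pi}4(\tilde k-\tilde k_{\rm c})$. They also observed $\mathcal T\propto(\lambda-\lambda_{\rm c})^{-1/2}$, and a double instability at some sizes.

In this work, we solve the small-amplitude stability problem of this mode. The exact slopes are $\pi/\sqrt7$ and $2\sqrt{39}\pi/7$. We identify the sizes with a double instability, find the growth rate for every $N$, and treat general potentials. Neither instability is captured by the quartic normal form. The period doubling comes from a fifth-order term and the Hopf bifurcation from a sixth-order term.

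\emph{The Model}---We consider
\begin{equation}
H=\sum_{j=1}^N\left[\tfrac12\dot x_j^2+V(x_j-x_{j-1})\right],\qquad x_0=x_N=0,
\end{equation}
where $N$ is a multiple of $3$ and the force is analytic,
\begin{equation}
F(r)=V'(r)=r+\alpha r^2+\beta r^3+\gamma r^4+\delta r^5+\cdots .
\end{equation}
The $\alpha$ chain has $F=r+\alpha r^2$ with $\alpha\ne0$. We put $\ve=H/N$ and $\lambda=\alpha^2\ve$. Reference~\cite{Fu} divides by $N-1$, which changes $\lambda$ by a factor $1+O(1/N)$. Three combinations govern the results:
\begin{equation}\label{gbp}
g=14\alpha^2-9\beta,\qquad
b=-\tfrac{19}3\alpha^3+11\alpha\beta-3\gamma,\qquad
p=\tfrac14\left(14\alpha^4-39\alpha^2\beta+42\alpha\gamma-15\delta\right).
\end{equation}
For the $\alpha$ chain we scale $\alpha$ to $1$, so that $\ve=\lambda$ and $(g,b,p)=(14,-\frac{19}3,\frac72)$.

\emph{The $\pi/3$-mode}---This mode has index $2N/3$ and repeats the displacement pattern $(s,-s,0)$, with strains $(s,-2s,s)$. Let a prime on $s$ or $w$ denote the derivative with respect to $t'=\sqrt3\,t$. Then
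\begin{equation}\label{orbit}
s'^2+2U(s)=\ve,\qquad U(s)=\tfrac16[2V(s)+V(-2s)],
\end{equation}
with $U'(s)=s-\alpha s^2+3\beta s^3-5\gamma s^4+11\delta s^5+\cdots$. Put $\ve=A^2$ and $\tau=\omega t'$. The small oscillations are even and $2\pi$-periodic in $\tau$, analytic in $A$, and invariant under $(A,\tau)\to(-A,\tau+\pi)$. The Lindstedt expansion gives
\begin{equation}\label{lind}
s=A\cos\tau+\alpha A^2\left(\tfrac12-\tfrac16\cos2\tau\right)+O(A^3),\qquad
\omega^2=1+\chi\ve+O(\ve^2),\qquad \chi=-\tfrac56\alpha^2+\tfrac94\beta .
\end{equation}

\emph{Linear stability analysis}---Along the orbit, bond $j$ has stiffness $\bar K+2\Lambda\cos[2\pi(j-2)/3]$, where
\begin{equation}\label{KL}
\begin{aligned}
\bar K&=\tfrac13[2F'(s)+F'(-2s)]=1+6\beta s^2-8\gamma s^3+O(s^4),\\
\Lambda&=\tfrac13[F'(-2s)-F'(s)]=-2\alpha s+3\beta s^2+O(s^3).
\end{aligned}
\end{equation}
Extend the displacements by odd reflection to a ring of $2N$ sites. A strain perturbation $\sum_{m=0,\pm1}w_me^{i(q+2\pi m/3)(j-2)}$ then obeys
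\begin{equation}\label{block}
w_m''=-\Omega_m^2\,(Kw)_m,\qquad (Kw)_m=\bar Kw_m+\Lambda\sum_{l\ne m}w_l ,
\end{equation}
with
\begin{equation}
\Omega_0=2c,\qquad \Omega_\pm=\sqrt{1-3c^2}\pm c,\qquad c=\frac{\sin(q/2)}{\sqrt3}.
\end{equation}
For $0<k<N/3$ and $q=\pi\tilde k=\pi k/N$, this block describes the modes $k$ and $2N/3\pm k$. It is the three-mode system of Ref.~\cite{Fu} in other variables. Two modes remain. The mode $2N/3$ is tangent to the family of orbits and has multipliers $1$. The mode $N/3$ is an invariant subspace of the block $q=\pi/3$.

A block is called \emph{unstable} if it has a Floquet multiplier off the unit circle, and \emph{stable} otherwise. Its growth rate $\mu$ is the largest real part of a Floquet exponent, in the time $t$. For the chain, $\mu_N$ is the largest growth rate, $\mathcal T=1/\mu_N$, and the threshold $\lambda_{\rm c}(N)$ or $\ve_{\rm c}(N)$ is the infimum of the unstable values.

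In the variables $w_m/\Omega_m$ the block is Hamiltonian. Krein's theorem \cite{YS} states that if no sum $\Omega_l+\Omega_m$ is an integer, including $l=m$, then the multipliers stay on the unit circle under all sufficiently small Hamiltonian perturbations. For $0<q\le\pi/3$ we have
\[
\Omega_0+\Omega_\pm,\ \ 2\Omega_-,\ \ \Omega_++\Omega_-\in(1,2),\qquad 2\Omega_+\in(2,3),\qquad 2\Omega_0\in(0,2).
\]
The only resonance is therefore $2\Omega_0=1$, at
\begin{equation}
\qc=\pi\tilde k_{\rm c}=\arccos\tfrac58 .
\end{equation}
By compactness, all blocks outside fixed neighborhoods of $0$ and $\qc$ are stable for small $\ve$, and none has the multiplier $+1$. Sections A--C of the Supplemental Material treat the two neighborhoods and prove the following result.

\begin{theorem}[Stability diagram]\label{T1}
For the $\alpha$ chain there are constants $\lambda_0,q_0>0$, a function $\lH$ on $0<q\le q_0$, and functions $\lambda_\pm$ on $0<q-\qc\le q_0$, with the following properties. For $0<\lambda<\lambda_0$ and $0<q\le\pi/3$, the multiplier $+1$ does not occur, and the block is unstable in exactly two cases.

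\emph{Hopf case:} $\lambda>\lH(q)$, where
\begin{equation}\label{lH}
\lH(q)=\frac q{\sqrt7}\,[1+O(q)].
\end{equation}
Four nonreal multipliers lie off the unit circle. When $\lambda^3/q^2$ is small,
\begin{equation}\label{muH}
\mu=\tfrac74\sqrt{\lambda(\lambda^2-\lH^2)}\;[1+O(\lambda+\lambda^3/q^2)].
\end{equation}
Throughout this case, $\mu\le[\frac74+o(1)]\lambda^{3/2}$ as $\lambda\to0$, uniformly in $q$.

\emph{Period-doubling case:} $\lambda_-(q)<\lambda<\lambda_+(q)$, where
\begin{equation}\label{lP}
\lambda_\pm=\lambda_*\left[1\pm\tfrac{38}7\lambda_*^{1/2}+O(\lambda_*)\right],\qquad
\lambda_*=\tfrac{2\sqrt{39}}7\,(q-\qc).
\end{equation}
Two negative multipliers lie off the unit circle, and
\begin{equation}\label{muP}
\mu=\tfrac{7\sqrt3}{24}\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}\;[1+O(\lambda^{1/2})].
\end{equation}
\end{theorem}

In terms of $\tilde k$, the slopes are $\pi/\sqrt7\approx1.187$ and $2\sqrt{39}\pi/7\approx5.606$. The fits of Ref.~\cite{Fu}, $1.178$ and $5.498$, lie within $1\%$ and $2\%$ of them. Equation~(\ref{muP}) explains the nearly circular growth-rate curve seen there.

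The Hopf threshold has a simple origin. The lattice pins the position of the standing wave with a stiffness $p\ve^2$. A long modulation adds a dispersive term $-q^2/2$ to this stiffness, and the sum changes sign at $\ve=q/\sqrt{2p}$.

\emph{Thresholds and instability times}---A finite chain samples the diagram at $q=\pi k/N$. Define
\begin{equation}
\theta_N=\lceil N\tilde k_{\rm c}\rceil-N\tilde k_{\rm c},\qquad \theta_*=\sqrt{7/156}\approx0.212 .
\end{equation}
The next three theorems are proved in Sec.~D.

\begin{theorem}[Threshold and double instability]\label{T2}
For the $\alpha$ chain, as $N\to\infty$,
\begin{equation}\label{lc}
\lambda_{\rm c}(N)=\frac{\pi}{\sqrt7\,N}\min\left\{1,\frac{\theta_N}{\theta_*}\right\}[1+O(N^{-1/2})].
\end{equation}
There is a constant $M$ such that the following holds for all large $N$.

(a) If $\theta_N>\theta_*+MN^{-1/2}$, the unstable values in $(0,\lambda_0)$ form the single interval $(\lH(\pi/N),\lambda_0)$.

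(b) If $\theta_N<\theta_*-MN^{-1/2}$, they form this interval and exactly one more. The second lies below the first, is separated from it by a stable gap, and is the period-doubling window of the mode $k=\lceil N\tilde k_{\rm c}\rceil$.

Among the multiples of $3$, case (b) has density $\theta_*$ and case (a) has density $1-\theta_*$. Moreover, $\lambda_{\rm c}<17N^{-2}$ for infinitely many $N$, while $\lambda_{\rm c}>N^{-\kappa}$ for some $\kappa$ and all large $N$.
\end{theorem}

The critical index is thus obtained by rounding $N\tilde k_{\rm c}$ up, where Ref.~\cite{Fu} writes the integer part. The criterion agrees with the examples given there. For $N=39$, $\theta_N\approx0.88$ and the first bifurcation is of Hopf type. For $N=21$, $\theta_N\approx0.013$, and Eq.~(\ref{lP}) puts a period-doubling window near $\lambda=0.0034$, within the range $[0,0.008]$ where one was observed.

\begin{theorem}[Growth rate at every size]\label{T3}
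For the $\alpha$ chain, let $y_+=\max(y,0)$ and
\[
\Xi=\frac{\sqrt{39}}{19\,\lambda^{3/2}}\;{\rm dist}\left(\qc+\frac{7\lambda}{2\sqrt{39}},\ \frac\pi N\mathbb Z\right).
\]
As $\lambda\to0$, uniformly in $N$,
\begin{equation}\label{muN}
\frac{\mu_N}{\lambda^{3/2}}=\max\left\{\frac74\left(1-\frac{\pi^2}{7N^2\lambda^2}\right)_+^{1/2},\ \frac{19\sqrt3}{12}\left(1-\Xi^2\right)_+^{1/2}\right\}+o(1).
\end{equation}
\end{theorem}

Equations~(\ref{muH}) and (\ref{muN}) give three regimes.

(i) Just above a Hopf threshold, for $0<\lambda-\lambda_{\rm c}\ll1/N$, the block $k=1$ gives
\begin{equation}
\mathcal T\simeq\frac{4N}{\sqrt{14}\,\pi}\,(\lambda-\lambda_{\rm c})^{-1/2}.
\end{equation}
This is the law of Ref.~\cite{Fu}, with its prefactor and its range.

(ii) For $N^{-1}\ll\lambda\ll N^{-2/3}$, the ratio $\mu_N/\lambda^{3/2}$ oscillates between $7/4$ and $19\sqrt3/12\approx2.74$. Its period in $\lambda$ is $2\sqrt{39}\pi/(7N)$, which is much smaller than $\lambda$. Hence a stronger perturbation can give a slower instability at \emph{every} large size.

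(iii) For $N^{-2/3}\ll\lambda\ll1$, which includes the thermodynamic limit, $\Xi\to0$ and
\begin{equation}
\mathcal T\simeq\frac{4\sqrt3}{19}\,\lambda^{-3/2}.
\end{equation}
The fastest process is then period doubling, although the Hopf bifurcation comes first for most sizes.

\begin{theorem}[General potentials]\label{T4}
Let $V$ be analytic with $g$, $b$, and $p$ nonzero. Then $\ve_{\rm c}(N)=[1+o(1)]\min\{\ve_{\rm P},\ve_{\rm H}\}$ as $N\to\infty$, where
\begin{equation}
\ve_{\rm P}=\frac{4\sqrt{39}\,\pi}{|g|N}\times
\begin{cases}\theta_N,&g>0,\\ 1-\theta_N,&g<0,\end{cases}
\qquad
\ve_{\rm H}=\begin{cases}
\pi/(\sqrt{2p}\,N),&g>0,\ p>0,\\
\infty,&g>0,\ p<0,\\
3\pi^2/(2|g|N^2),&g<0.
\end{cases}
\end{equation}
If $g>0>p$, there are $\kappa_1,\kappa_2>0$ such that, for all large $N$, the range $0<\ve<\kappa_1N^{-2/3}$ contains at least $\kappa_2N^{1/3}$ instability windows separated by stable gaps.
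\end{theorem}

For the $\alpha+\beta$ chain, the last statement applies when $14/39<\beta/\alpha^2<14/9$ and $\beta/\alpha^2\ne19/33$.

The coefficients admit two independent checks. First, the integrable Toda chain is the natural reference for FPUT dynamics \cite{Toda}. It has $\beta=\frac23\alpha^2$, $\gamma=\frac13\alpha^3$, and $\delta=\frac2{15}\alpha^4$, and both $b$ and $p$ vanish at these values. Second, for $\alpha=0$, $\beta>0$, and $q=2\pi/N$, the long-wave threshold $3q^2/(2|g|)$ equals $2\pi^2/(3\beta N^2)$. This is the value found in Ref.~\cite{CR} for the $\beta$ ring.

\emph{Summary and discussion}---We have obtained four results for the $\pi/3$-mode. (i) At small $\lambda$, the instability set of the $\alpha$ chain consists of one Hopf wedge and one thin period-doubling tongue, with exact constants. (ii) The irregular dependence of $\lambda_{\rm c}$ on $N$ is set by the fractional part $\theta_N$, and the double instability has density $\sqrt{7/156}$. (iii) The exponent of the instability time crosses over from $1/2$ to $3/2$ through a nonmonotonic regime. (iv) For generic potentials, the signs of $g$ and $p$ select the route to instability.

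These results concern Floquet multipliers. They do not establish nonlinear stability below threshold or the later thermalization time. The constant $\lambda_0$ and the meaning of ``large $N$'' are not made explicit. The finite-amplitude phenomena of Ref.~\cite{Fu}, namely the tangent bifurcation and the second period doubling at $N=21$, therefore lie outside the theorems. Theorem~\ref{T1} does show that tangent bifurcations are absent at small $\lambda$, whatever the size.

\section*{Supplemental Material}

\subsection*{A. Reduction and the pinning coefficient}

Write $w=e^{i\nu t'}\phi(\tau)$. Equation~(\ref{block}) becomes $\mathcal H\phi=0$, with
\begin{equation}
\mathcal H=K(\tau)-\Omega^{-2}(\nu-i\omega\partial_\tau)^2,\qquad \Omega={\rm diag}(\Omega_0,\Omega_+,\Omega_-).
\end{equation}
The corresponding growth rate is $\sqrt3\,|{\rm Im}\,\nu|$. We use the Lyapunov-Schmidt reduction. Let $\Pi$ project onto the finitely many resonant harmonics, and let $\Pi'=1-\Pi$. If $\Pi'\mathcal H\Pi':H^2\to L^2$ is invertible, then $\mathcal H$ has a kernel exactly when the matrix
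\begin{equation}\label{schur}
R=\Pi\mathcal H\Pi-\Pi\mathcal H\Pi'(\Pi'\mathcal H\Pi')^{-1}\Pi'\mathcal H\Pi
\end{equation}
is singular. With $W=K-I$, it has the convergent expansion
\begin{equation}\label{series}
R=\Pi\,(h+W-WGW+WGWGW-\cdots)\,\Pi .
\end{equation}
Here $h$ is diagonal on the harmonics $e_me^{in\tau}$, with entries $h_{m,n}=1-(\nu+n\omega)^2/\Omega_m^2$, and $G=\Pi'h^{-1}\Pi'$. Since $K$ is real, symmetric, and even in $\tau$, the matrix $R$ is real symmetric in this basis for real $\nu$.

We shall need the operator $\mathcal L=\omega^2\partial_\tau^2+F'(s)$. By Eq.~(\ref{orbit}), it acts on functions of $s$ as $(\ve-2U)\partial_s^2-U'\partial_s+F'(s)$. Give $s$ weight $1$ and $\ve$ weight $2$, and let $\mathcal L_j$ be the part that raises the weight by $j$. Then
\begin{align*}
\mathcal L_0s^n&=n(n-1)\ve s^{n-2}+(1-n^2)s^n, &
\mathcal L_1s^n&=\alpha\left[\tfrac23n(n-1)+n+2\right]s^{n+1},\\
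\mathcal L_2s^n&=\beta\left[3-3n-\tfrac32n(n-1)\right]s^{n+2}, &
\mathcal L_3s^n&=\gamma\left[2n(n-1)+5n+4\right]s^{n+3},
\end{align*}
and $\mathcal L_4s=-6\delta s^5$. Take
\[
\varphi=s+(\alpha+a_2\ve)(s^2-2\ve)+\tfrac23\alpha^2s^3+a_4s^4,\qquad
a_4=\tfrac15(2\alpha^3-2\alpha\beta+3\gamma),\quad a_2=4a_4-2\alpha\beta .
\]
All terms of weight at most $4$ cancel in $\mathcal L\varphi$, leaving
\[
\mathcal L\varphi=(14\alpha a_4-10\alpha^2\beta+18\alpha\gamma-6\delta)s^5+\left(\tfrac{16}3\alpha a_2-8\alpha\gamma\right)\ve s^3-4\alpha a_2\ve^2s+O(A^6).
\]
The $\cos\tau$ coefficients of $\cos^5\tau$ and $\cos^3\tau$ are $5/8$ and $3/4$. Hence that of $\mathcal L\varphi$ is
\[
\left(\tfrac{35}4\alpha a_4-\tfrac{25}4\alpha^2\beta+\tfrac{21}4\alpha\gamma-\tfrac{15}4\delta\right)A^5+O(A^6)=pA^5+O(A^6).
\]
Now apply Eq.~(\ref{schur}) to $\mathcal L$ on even functions, with $\Pi$ the projection onto $\cos\tau$. We have $R\,\Pi\varphi=\Pi\mathcal L\varphi+O(A\|\mathcal L\varphi\|)$ and $\Pi\varphi=[A+O(A^2)]\cos\tau$. The scalar $R$ is even in $A$, so
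\begin{equation}\label{pin}
R=p\ve^2+O(\ve^3).
\end{equation}

\subsection*{B. The period-doubling tongue}

At $q=\qc$ we have $\Omega_0=1/2$ and $\Omega_\pm=(\sqrt{13}\pm1)/4$. The four multipliers $e^{\pm2\pi i\Omega_\pm}$ are simple and nonreal, so they remain on the unit circle. For the pair near $-1$, take $\phi$ antiperiodic, $\nu$ small, and $\Pi$ the projection onto $e_0e^{\pm i\tau/2}$. Time reversal gives
\[
R=\begin{pmatrix}a(\nu)&f(\nu)\\ f(\nu)&a(-\nu)\end{pmatrix},\qquad f(-\nu)=f(\nu).
\]
The entries are analytic in $(\nu,q,A)$. The symmetry $(A,\tau)\to(-A,\tau+\pi)$ makes $a$ even and $f$ odd in $A$. Since $\bar K$ has no term of order $A$, $f=O(A^3)$ for every $q$.

By Eqs.~(\ref{lind}) and (\ref{KL}), the relevant Fourier coefficients are, to leading order,
\begin{gather*}
\bar K_0-1=3\beta A^2,\qquad \bar K_{\pm1}=\left(\tfrac52\alpha\beta-3\gamma\right)A^3,\\
\Lambda_{\pm1}=-\alpha A,\qquad \Lambda_0=\left(\tfrac32\beta-\alpha^2\right)A^2,\qquad \Lambda_{\pm2}=\left(\tfrac16\alpha^2+\tfrac34\beta\right)A^2 .
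\end{gather*}
At $q=\qc$ and $\nu=A=0$, the entries $G_m(n)=\Omega_m^2/(\Omega_m^2-n^2)$ are even in $n$, with
\[
G_\pm(\tfrac12)=\frac{11\mp\sqrt{13}}6,\qquad G_\pm(\tfrac32)=-\frac{5\pm\sqrt{13}}6 .
\]
Summing over $m=\pm1$ gives
\[
\sum G_m(\tfrac12)=\tfrac{11}3,\quad \sum G_m(\tfrac32)=-\tfrac53,\quad
\sum G_m(\tfrac12)G_{-m}(\tfrac12)=6,\quad \sum G_m(\tfrac32)G_{-m}(\tfrac12)=-\tfrac{34}9 .
\]

The coefficient of $\ve$ in $a(0)$ is $-\chi+3\beta-\alpha^2(\frac{11}3-\frac53)=-g/12$.

Three terms of Eq.~(\ref{series}) contribute to $f(0)$ at order $A^3$. The term $W$ gives $\bar K_{-1}$. The term $-WGW$ passes through $n=\pm\frac12$ or $\pm\frac32$. The term $WGWGW$ follows $m=0\to\pm1\to\mp1\to0$, through the harmonics $(\frac32,\frac12)$, $(-\frac12,\frac12)$, or $(-\frac12,-\frac32)$. The total coefficient is
\[
\left(\tfrac52\alpha\beta-3\gamma\right)
+2\alpha\left[\tfrac{11}3\left(\tfrac32\beta-\alpha^2\right)-\tfrac53\left(\tfrac16\alpha^2+\tfrac34\beta\right)\right]
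-\alpha^3\left(6-\tfrac{68}9\right)=b .
\]
With $d=q-\qc$, we obtain
\begin{equation}\label{af}
a(0)=\tfrac{\sqrt{39}}3\,d-\tfrac g{12}\,\ve+O(d^2+\ve^2),\qquad f(0)=\ve^{3/2}[b+O(|d|+\ve)],
\end{equation}
where the remainders are analytic in $(d,\ve)$.

The determinant of $R$ is analytic in $\nu^2$, and $\partial_\nu a=-4$ at the base point. It therefore has a single small zero,
\begin{equation}\label{nuP}
\nu^2=\tfrac1{16}\left[a(0)^2-f(0)^2\right][1+O(|d|+\ve)].
\end{equation}
The block is unstable exactly when $|a(0)|<|f(0)|$.

Assume $gb\ne0$. For $gd\le0$ we have $|a(0)|\ge{\rm const}\,(|d|+\ve)$, so the block is stable. For $gd>0$, the two functions $a(0)\pm f(0)$ have $\ve$-derivative $-g/12+O(|d|+\ve^{1/2})$. Each has exactly one small zero, and the block is unstable precisely between the two zeros
\begin{equation}\label{epm}
\ve_\pm=\ve_*\pm\frac{12|b|}{|g|}\,\ve_*^{3/2}+O(\ve_*^2),\qquad \ve_*=\frac{4\sqrt{39}}g\,d .
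\end{equation}
Factoring $a(0)^2-f(0)^2$ in Eq.~(\ref{nuP}) gives
\[
\mu=\tfrac{\sqrt3}{48}|g|\sqrt{(\ve-\ve_-)(\ve_+-\ve)}\,[1+O(\ve^{1/2})].
\]
For the $\alpha$ chain these are Eqs.~(\ref{lP}) and (\ref{muP}).

\subsection*{C. Long waves}

\emph{The reduced matrix.} For small $c$ and $A$, all six multipliers are close to $1$. We take $\phi$ periodic and $\nu$ small, and put $C=c^2$ and $z=\nu^2$. With $\xi,\eta=(e_+\pm e_-)/\sqrt2$, let $\Pi$ project onto the orthonormal functions
\[
f_1=\sqrt2\,\xi\cos\tau,\quad f_2=i\sqrt2\,\eta\sin\tau,\quad f_3=i\sqrt2\,\xi\sin\tau,\quad f_4=\sqrt2\,\eta\cos\tau,\quad f_5=e_0 .
\]
The operator $\mathcal H$ is singular at $c=0$. After its row $m=0$ is multiplied by $4C$, it is analytic in $(\nu,c,A)$, and its complementary block is invertible at the origin. Thus $(\Pi'\mathcal H\Pi')^{-1}$ is analytic, and its rows and columns with $m=0$ are $O(C)$. All entries of $R$ are therefore analytic, apart from a term $-z/(4C)$ in $R_{55}$.

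There are three symmetries: $(\tau,\nu)\to(-\tau,-\nu)$, $(m,c)\to(-m,-c)$, and $(A,\tau)\to(-A,\tau+\pi)$. They show that each entry, with that term removed, is an analytic function of $(z,C,\ve)$ times the following factor:
\begin{equation}\label{parity}
\begin{array}{c|cccccccc}
\text{entry}&R_{ii}&R_{12},R_{34}&R_{13},R_{24}&R_{14},R_{23}&R_{15}&R_{25}&R_{35}&R_{45}\\ \hline
\text{factor}&1&\nu c&\nu&c&A&A\nu c&A\nu&Ac
\end{array}
\end{equation}

At $A=0$ and for $m,n=\pm1$,
\[
h_{m,n}=2mc-2n\nu-z-6C+4mn\nu c+\text{cubic terms}.
\]
This gives the leading terms $R_{13}=R_{24}=-2\nu$, $R_{14}=R_{23}=2c$, and $R_{12}=R_{34}=4\nu c$. It also gives a term $-z-6C$ in each of $R_{11},\dots,R_{44}$. Directly from Eq.~(\ref{series}), $R_{15}=-2\alpha A$ to leading order, and $R_{55}=1-z/(4C)+O(\ve)$.

At $\nu=c=0$, the $\xi$ and $\eta$ components decouple. Their operators are $\omega^2\partial_\tau^2+U''(s)$ and $\mathcal L$. The first annihilates $\partial_\tau s$, so $R_{33}=0$ exactly. Equation~(\ref{pin}) gives $R_{44}=p\ve^2+O(\ve^3)$. Second order in Eq.~(\ref{series}) gives, up to $O(\ve^2)$,
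\[
R_{11}=\left(-\chi-\tfrac56\alpha^2+\tfrac{27}4\beta-\tfrac53\alpha^2\right)\ve=2\chi\ve,\qquad
R_{22}=\left(-\chi+\tfrac76\alpha^2+\tfrac34\beta+\tfrac13\alpha^2\right)\ve=\tfrac g6\,\ve .
\]

The function $\Delta(z)=4C\det R$ is analytic in $(z,C,\ve)$, and it equals $-z^3(z-4)^2$ at $C=\ve=0$. Fix a small $z_1>0$. For small $C$ and $\ve$, $\Delta$ has exactly three zeros in $|z|<z_1$, and $\Delta(z_1)<0$. These zeros give all the multipliers, $e^{\pm2\pi i\sqrt z/\omega}$.

\emph{Rescaling.} Put $\nu=c\zeta$, with $\zeta$ in a compact set that avoids $\pm2$. Then $R_{55}$ is bounded away from zero and $f_5$ can be eliminated. By Eq.~(\ref{parity}), the remaining matrix has the form
\[
R'=\begin{pmatrix}\mathsf M&c\,\mathsf B\\ c\,\mathsf B^{\rm T}&\mathsf P\end{pmatrix},\qquad
\mathsf M=\ve\mathsf M_1+C\mathsf M_2,\qquad \mathsf P=\ve^2\mathsf P_1+C\mathsf P_2 .
\]
The $2\times2$ blocks are analytic in $(\zeta,\ve,C)$, and only the lower right entry of $\mathsf P_1$ is nonzero. At $\ve=C=0$,
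\begin{gather*}
\mathsf M_1={\rm diag}\left(2\chi-\frac{16\alpha^2}{4-\zeta^2},\ \frac g6\right),\qquad \mathsf P_1={\rm diag}(0,p),\\
\mathsf M_2=\mathsf P_2=\begin{pmatrix}-\zeta^2-6&4\zeta\\4\zeta&-\zeta^2-6\end{pmatrix},\qquad
\mathsf B=2\begin{pmatrix}-\zeta&1\\1&-\zeta\end{pmatrix}.
\end{gather*}
For $2\times2$ blocks we have the identity
\[
\det R'=C^2(\det\mathsf B)^2-C\,{\rm tr}\left({\rm adj}\,\mathsf M\ \mathsf B\ {\rm adj}\,\mathsf P\ \mathsf B^{\rm T}\right)+\det\mathsf M\det\mathsf P .
\]
Introduce $\sigma=\ve^3/C$. Since $\det\mathsf P_1=0$, the last term divided by $C^2$ is of second order in $(\sigma,\ve,C)$ and at most linear in $\sigma$. Therefore
\begin{equation}\label{Phi}
\Phi(\zeta):=\frac{\det R'}{C^2}=(\det\mathsf B)^2-\sigma Y_1-\ve Y_2-CY_3,\qquad \Delta=4C^3R_{55}\Phi,
\end{equation}
with $Y_i$ analytic in $(\zeta,\ve,C)$. At $\ve=C=0$,
\begin{equation}\label{Y1}
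\det\mathsf B=4(\zeta^2-1),\qquad Y_1=4p\left[\frac g6\,\zeta^2+2\chi-\frac{16\alpha^2}{4-\zeta^2}\right].
\end{equation}
If also $\zeta=1$, the trace equals $4(\mathsf M_{11}+\mathsf M_{22}+2\mathsf M_{12})(\mathsf P_{11}+\mathsf P_{22}+2\mathsf P_{12})$. Using $2\chi-\frac{16}3\alpha^2+\frac g6=-\frac g3$, we find $(Y_1,Y_2,Y_3)=(-\frac43gp,\ 8g,\ 144)$.

\emph{Small $\sigma$.} Regard $\sigma$, $\ve$, and $C$ as independent small parameters, with $\sigma\le\sigma_0$. At the origin, $\Phi=64(\zeta-1)^2+\cdots$. So $\Phi$ has a unique real nondegenerate critical point near $1$. Its critical value $-Y$ is analytic in the three parameters, and
\begin{equation}\label{Y}
Y=-\tfrac43gp\,\sigma+8g\,\ve+144\,C+O\!\left((\sigma+\ve+C)^2\right).
\end{equation}
By the analytic Morse lemma, $\Phi$ has two zeros near $1$. They are real if $Y\ge0$. If $Y<0$, they are complex conjugates with $|{\rm Im}\,\zeta|=\frac18\sqrt{-Y}\,[1+O(\sigma+\ve+C)]$.

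At $\zeta=\sqrt3$, both $\Phi$ and $R_{55}$ are positive. Thus $\Delta(3C)>0>\Delta(z_1)$, and the third zero of $\Delta$ is real and positive. The block is consequently unstable exactly when $Y<0$, and then
\begin{equation}\label{muY}
\mu^2=-\tfrac3{64}\,CY\,[1+O(\sigma+\ve+C)].
\end{equation}

For the $\alpha$ chain, $Y=-\frac{196}3\sigma+112\lambda+144C+\cdots$. Fix a small $C$ and increase $\lambda$. Then $Y>0$ at $\lambda=0$, and $Y<0$ at $\sigma=\sigma_0$.

At any zero of $Y$, $\sigma$ is comparable to $\lambda+C$. Since $\lambda^3=\sigma C$, this forces $C\ll\lambda$, and hence $\lambda^2=\frac{12}7C\,[1+O(\lambda)]$. At such a point,
\[
\frac{dY}{d\lambda}\simeq-\frac{196\lambda^2}C+112\simeq-224<0 .
\]
The zero $\lH$ is therefore unique, and $C=q^2/12+O(q^4)$ gives Eq.~(\ref{lH}). For $\lambda\ge\lH$ the same derivative is
\[
\frac{dY}{d\lambda}=-\frac{196}{3C}\,(3\lambda^2-\lH^2)\,[1+O(\sigma+\lambda)].
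\]
Integrating from $\lH$ and using Eq.~(\ref{muY}) gives Eq.~(\ref{muH}).

\emph{The range $\sigma\ge\sigma_0$ for the $\alpha$ chain.} Put $X=\zeta^2$. Equation~(\ref{Y1}) becomes
\[
Y_1=\frac{14\,(7X^2-33X+68)}{3(X-4)} .
\]
As $\ve,C\to0$, the function $\Phi/(1+\sigma)$ differs from $[16(X-1)^2-\sigma Y_1]/(1+\sigma)$ by $o(1)$. This is uniform in $\sigma$ and on compact sets avoiding $X=4$. The zeros of the limit solve
\begin{equation}\label{cubic}
(X-1)^2(X-4)=\bar\sigma\,(7X^2-33X+68),\qquad \bar\sigma=\tfrac7{24}\sigma .
\end{equation}
The right side is positive for real $X$, so a real root has the form $4+y$ with $y>0$. Then $\bar\sigma=y(y+3)^2/Q$, where $Q=7y^2+23y+48$. By Vieta's formulas, the other two roots satisfy
\[
X_1X_2=1+\frac{y(61y+141)}Q,\qquad \frac{X_1+X_2}2=1+\frac{y(19y+15)}{2Q}.
\]
They are nonreal, because
\[
X_1X_2-\left(\frac{X_1+X_2}2\right)^2=\frac{y\,[168(y+3)Q-y(19y+15)^2]}{4Q^2}>0 .
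\]
As $\sigma\to\infty$, they tend to the nonreal roots of $7X^2-33X+68$. For $\sigma\ge\sigma_0$ they thus stay in a compact subset of $\mathbb C\setminus\mathbb R$. Rouch\'e's theorem gives a nonreal pair of zeros of $\Phi$ uniformly close to them, so the block is unstable. Since $Y_1<0$ at $X=3$, we again have $\Delta(3C)>0$, and the third zero is positive.

Finally, $\sqrt{1+u}\le1+u/2$ gives
\[
\left({\rm Im}\sqrt{X_1}\right)^2=\frac{|X_1|-{\rm Re}\,X_1}2\le\frac{21y(y+3)}{2Q}=\frac{21\bar\sigma}{2(y+3)}\le\frac72\,\bar\sigma .
\]
Hence $\mu^2\le[\frac{21}2+o(1)]\,C\bar\sigma=[\frac{49}{16}+o(1)]\lambda^3$. We combine this with Eq.~(\ref{muH}), in which $\sigma_0$ may be taken arbitrarily small. This proves the uniform bound on $\mu$.

In neither range is $z=0$ a zero of $\Delta$, so the multiplier $+1$ does not occur. Choosing first $\sigma_0$, then $q_0$, and then $\lambda_0$ completes the proof of Theorem~\ref{T1}.

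\subsection*{D. Finite chains}

\emph{Proof of Theorem~\ref{T2}.} We may take $q_0$ so small that the relative corrections in Eqs.~(\ref{lH}) and (\ref{lP}) are below $10\%$. The lowest Hopf threshold then belongs to $k=1$, and that block is unstable on all of $(\lH(\pi/N),\lambda_0)$.

The period-doubling windows belong to $k=\lceil N\tilde k_{\rm c}\rceil+j$ with $j\ge0$, and they have
\[
\lambda_*=\frac\pi{\sqrt7\,N}\,\frac{\theta_N+j}{\theta_*}.
\]
Since $1/\theta_*>4$, every window with $j\ge1$ lies above $\lH(\pi/N)$. The endpoints of the window $j=0$ are $\lambda_*[1+O(N^{-1/2})]$. This proves Eq.~(\ref{lc}) and statements (a) and (b).

By Niven's theorem \cite{Niven}, the only rational values of the cosine at rational multiples of $\pi$ are $0$, $\pm\frac12$, and $\pm1$. Hence $\tilde k_{\rm c}$ is irrational. By Weyl's theorem \cite{Niven}, the sequence $\theta_{3n}$ is equidistributed in $(0,1)$, which gives the densities.

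The continued-fraction convergents lying above $3\tilde k_{\rm c}$ give infinitely many $N=3n$ with $\theta_N<3/N$. For these sizes, Eq.~(\ref{lc}) gives $N^2\lambda_{\rm c}\le\frac67\sqrt{39}\,\pi+o(1)<17$.

For the lower bound, write
\[
\pi\theta_N=\left|k\log(-1)-N\log\frac{5+i\sqrt{39}}8\right|,\qquad k=\lceil N\tilde k_{\rm c}\rceil\le N .
\]
Baker's theorem \cite{Baker} states that a nonzero linear form in fixed logarithms of algebraic numbers, with integer coefficients bounded by $N\ge2$, has modulus at least a fixed negative power of $N$. Equation~(\ref{lc}) then gives the claim. \qed

\emph{Proof of Theorem~\ref{T3}.} Near $\qc$, instability requires $d=O(\lambda)$. Equations~(\ref{af}) and (\ref{nuP}) then give
\[
\frac{\mu^2}{\lambda^3}=\frac3{16}\left[\left(\frac{19}3\right)^2-\frac{13}{3\lambda^3}\left(d-\frac{7\lambda}{2\sqrt{39}}\right)^2\right]_++O(\lambda^{1/2}).
\]
Maximizing over the grid gives the second entry in Eq.~(\ref{muN}).

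For the Hopf blocks, consider any sequence of pairs $(N,\lambda)$ with $\lambda\to0$. After passing to a subsequence, either $N\lambda$ is bounded or $N\lambda\to\infty$. In the first case, $\lambda^3/q^2=O(\lambda)$ for every block. Equations~(\ref{lH}) and (\ref{muH}) then give the first entry, attained at $k=1$.

In the second case, the first entry tends to $7/4$, and Theorem~\ref{T1} supplies the upper bound. The block $k=\lceil N\lambda^{5/4}\rceil$ has $q/\lambda\to0$ and $\lambda^3/q^2\to0$. By Eq.~(\ref{muH}), it attains the bound. \qed

\emph{Proof of Theorem~\ref{T4}.} The first grid point with $gd>0$ has $|d|=\pi\theta_N/N$ if $g>0$, and $|d|=\pi(1-\theta_N)/N$ if $g<0$. Equation~(\ref{epm}) gives $\ve_{\rm P}$, and shows that only $\ve=O(1/N)$ matters. In that range $\sigma=O(\ve)$ for every long-wave block, and Eq.~(\ref{Y}) reads
\[
Y=8g\ve\left(1-\frac{p\ve^2}{6C}\right)+144\,C+O(\ve^2+C^2).
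\]
If $g>0$ and $p>0$, this first becomes negative at $\ve\simeq q/\sqrt{2p}$. If $g<0$, it first becomes negative at $\ve\simeq3q^2/(2|g|)$. In both cases the lowest threshold is at $q=\pi/N$, which gives $\ve_{\rm H}$.

If $g>0>p$, all three leading terms of Eq.~(\ref{Y}) are positive, so $Y>0$ whenever $\sigma\le\sigma_0$. For small $\kappa_1$, this covers every long-wave block with $\ve<\kappa_1N^{-2/3}$. The only instabilities in that range are the period-doubling windows.

Each window contains the zero of $a(0)$. By Eq.~(\ref{af}), that zero is analytic in $q$, with derivative close to $4\sqrt{39}/g$. Consecutive zeros are thus spaced by a quantity comparable to $1/N$, while the windows have width $O(\kappa_1^{3/2}/N)$. For small $\kappa_1$ the windows are separated by stable gaps, and their number is comparable to $N^{1/3}$. \qed

\end{document}
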